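# Lorentzian Cheeger–Gromov compactness under Ricci curvature bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cheeger–Gromov limits of spacetimes are shown to exist under bounds on the Ricci curvature, with no assumption on the Weyl tensor. In every dimension it is enough to bound from below the timelike Ricci curvature and the timelike injectivity radius. In dimension four, a two-sided Ricci bound and noncollapsing are also enough. The reference observers must have bounded acceleration, expansion and rotation, but their shear is free; for a Cauchy temporal function with unit gradient these conditions are automatic. The limit metric is of class $C^{1/2}\cap W^{1,2}$, and vacuum plane waves show that neither exponent can be improved in any coordinates. As applications, temporal functions subconverge, only finitely many diffeomorphism types of Cauchy hypersurfaces occur, and the Ricci curvature can change in the limit only by a term of pure radiation.

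## 1. Introduction

**The problem of existence of Lorentzian limits.** Riemannian Cheeger–Gromov compactness does not need the whole curvature tensor. Anderson [1] and Anderson–Cheeger [4] proved it under bounds on the Ricci curvature and the injectivity radius. In dimension four, Anderson replaced the injectivity radius by a volume bound and one minimizing segment of definite length through each point [3, Theorem 2.3].

General relativity calls for statements of this kind, because the Einstein equations prescribe the Ricci tensor and leave the Weyl tensor free. Anderson stressed this in [3], where he also pointed to maximizing timelike geodesics as the counterpart of minimizing ones. However, the Riemannian proofs rest on the ellipticity of the Ricci tensor in harmonic coordinates, which fails in Lorentzian signature.

The earlier Lorentzian results known to us assume a bound on the full curvature tensor, as in the work of Anderson [2, 3] and Chen–LeFloch [11, 12]. Burgos, Flores and Sánchez [7] recently built a convergence theory on anchors and Wick rotation, and proved uniqueness of limits. Their existence result [7, §6.3] requires bounds on all derivatives of the curvature of the Wick-rotated metrics, and assumes that the temporal functions converge. There are also precompactness theorems of Gromov–Hausdorff type [9, 10, 24], but they provide neither a limit manifold nor a limit metric tensor.

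Here we prove Lorentzian versions of both Riemannian theorems, in the optimal regularity class.

### 1.1. Overview

**Compactness.** An *observer* is a future-directed unit timelike vector $u$. We write $\gamma_u$ for its geodesic and $\angle(u,v)=\operatorname{arcosh}(-g(u,v))$ for the relative rapidity of two observers. An observer field $T$ defines the Wick-rotated Riemannian metric
$$g_T=g+2T^\flat\otimes T^\flat,$$
which is used for norms and balls. As in [7], $(M,g,T,p)$ is a *Wick-complete anchored spacetime* if $g_T$ is complete.

**Theorem 1.1.** *Let $(M_i,g_i,T_i,p_i)$ be Wick-complete anchored spacetimes of dimension $n+1\ge2$. Assume that the acceleration, expansion and rotation of $T_i$ are uniformly bounded, and that for some $K,\rho,\kappa>0$ one of the following holds for all $i$.*

*(A) For every observer $u$ with $\angle(u,T_i)\le1$, the geodesic $\gamma_u$ is defined and maximizing on $[-\rho,\rho]$, and $\operatorname{Ric}(\gamma_u',\gamma_u')\ge-K$ there.*

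*(B) $n+1=4$, $|\operatorname{Ric}|\le K$, and $\operatorname{vol}B(x,s)\ge\kappa s^4$ for all $x$ and all $s\le\rho$.*

*Then a subsequence converges, in $C^\alpha$ for every $\alpha<1/2$ and weakly in $W^{1,2}$, to a Wick-complete anchored spacetime $(M,g,T,p)$ with $g$ and $T$ locally of class $C^{1/2}\cap W^{1,2}$.*

The convergence is defined in Definition 3.1, and all the bounds may depend on the distance to $p_i$. The Ricci inequality in (A) follows from the strong energy condition, or from any lower bound on the timelike Ricci curvature. Both cases allow vacuum spacetimes with unbounded curvature.

The regularity is optimal. Appendix A gives spacetimes satisfying (A) and (B), and vacuum near the basepoint, for which no choice of coordinates yields a bound in $C^\alpha$ with $\alpha>1/2$, a bound in $W^{1,p}$ with $p>2$, or strong convergence in $W^{1,2}$. The dimension in (B) is also optimal, since products of a time line with shrinking Eguchi–Hanson metrics degenerate to an orbifold.

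Locally, the observer field need not be given. For example, consider a four-dimensional vacuum spacetime in which the geodesics through a single event, with directions in a fixed cone, are maximizing for unit time in both senses. Then the metric satisfies universal bounds around the midpoint of the axis of that cone (Corollary 5.2).

**Temporal functions.** Define the *timelike injectivity radius* $\operatorname{inj}(u)$ as the supremum of the $\rho$ such that $\gamma_v$ is defined and maximizing on $[-\rho,\rho]$ whenever $\angle(u,v)\le1$.

**Theorem 1.2.** *Fix $n,K,\rho,\kappa,D$. Consider the spacetimes with a Cauchy temporal function $\tau$ onto $(-1,1)$ such that $T=-\nabla\tau$ is unit and $\Sigma=\tau^{-1}(0)$ is compact with diameter at most $D$. Assume one of the following.*

*(A′) $\operatorname{Ric}(u,u)\ge-K$ for all observers $u$, and $\operatorname{inj}(T)\ge\rho(1-|\tau|)$.*

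*(B′) $n+1=4$, $|\operatorname{Ric}|\le K$, and the balls of $\Sigma$ of radius $s\le1$ have volume at least $\kappa s^3$.*

*Then every sequence in this class, with basepoints in $\Sigma$, has a subsequence converging in the sense of Definition 3.1. Along it the temporal functions converge in $C^{1,\alpha}$, for every $\alpha<1/2$, to a Cauchy temporal function of the limit. Moreover, $\Sigma$ has only finitely many diffeomorphism types.*

Nothing is assumed about the second fundamental form or the curvature of $\Sigma$. For four-dimensional vacuum spacetimes, the only hypothesis on the evolution is that Gaussian coordinates based on $\Sigma$ exist for unit time in both senses. Theorem 6.1 treats temporal functions with nonconstant lapse.

**The curvature of the limit.** For metrics of class $C^0\cap W^{1,2}$ the Ricci tensor is a distribution [16]. It need not be the limit of the Ricci tensors, but the difference has a rigid form.

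**Theorem 1.3.** *In Theorems 1.1 and 1.2, the Ricci tensor of the limit is a Radon measure. Along a further subsequence, in each chart of the limit,*
$$\operatorname{Ric}(g)=\lim_i\operatorname{Ric}(g_i)+\int_{S^n}\xi\otimes\xi\;\nu(\cdot,d\xi),$$
*where the limit is taken in the sense of measures and $\nu\ge0$ is concentrated on the $g$-null covectors.*

In particular, the scalar curvature is weakly continuous, and the strong and dominant energy conditions pass to the limit. The form of the extra term is familiar from Burnett [8] and Green–Wald [19], and defect measures were used to describe it by Huneau–Luk [20]. Concentration has been studied under angular regularity [22] and under torus symmetry [21]. In those works bounds on the metric or its initial data are hypotheses, whereas here they are consequences of the geometry. See [23] for the stability of synthetic timelike Ricci bounds under $C^0$ limits.

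**The substitute for ellipticity.** The Raychaudhuri equation expresses $|\nabla T|^2+\operatorname{Ric}(T,T)$ as the divergence of a bounded vector field plus a bounded function. On a coordinate ball of radius $s$ this gives $\int|\nabla T|^2\le Cs^n$. By Morrey's lemma, this is exactly the growth that forces $C^{1/2}$ regularity.

> *A lower Ricci bound controls the shear of a congruence which does not focus, in a norm which is subcritical under scaling.*

Several ingredients have Riemannian ancestors. The two-sided bound for the Laplacian of a distance function, and its use in building charts, come from [4]. Square-integral Hessian estimates along geodesics, and the resulting control of Jacobi fields, appear in work of Brocks [6], Dai–Wei [14] and Colding–Naber [13]. The blow-up scheme in §5 is Anderson's [1, 3].

### 1.2. Outline by sections

**§2, §3. Regular charts and convergence.** We prove the basic integral estimate and reduce Theorem 1.1 to the existence of charts of definite size (Theorem 3.4).

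**§4, §5. The local estimate.** Under (A), the charts are built from Lorentzian distance functions by a continuity argument. Under (B), they are harmonic for the Wick-rotated metric and are found by blowing up.

**§6, §7. Applications.** These sections prove Theorems 1.2 and 1.3. The optimality of the exponents is shown in Appendix A.

## 2. Preliminaries on observers, focusing and Morrey bounds

Except for limits, spacetimes are smooth. They are connected, of dimension $n+1$ and signature $(-,+,\dots,+)$. We write $B_s$ for a Euclidean ball of radius $s$ in $\mathbb R^{n+1}$, centered at the origin when it is the domain of a chart. Constants $c,C>0$ depend only on $n$ unless otherwise stated. Notice that $g$ and $g_T$ have the same volume element.

A timelike curve is *maximizing* if its length is the Lorentzian distance between its endpoints. Such a curve is a geodesic without corners, and no two of its points are conjugate, except possibly the endpoints [5].

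### 2.1. The Raychaudhuri equation

Let $V$ be an observer field. On $V^\perp$ write $\nabla V=S+\Omega$, with $S$ symmetric and $\Omega$ skew. The *acceleration*, *expansion* and *rotation* of $V$ are $A=\nabla_VV$, $\theta=\operatorname{tr}S$ and $\Omega$. The trace-free part of $S$ is the *shear*. In the norm of $g_V$ we have $|\nabla V|^2=|S|^2+|\Omega|^2+|A|^2$. Commuting covariant derivatives gives
$$|S|^2+\operatorname{Ric}(V,V)=\theta^2+|\Omega|^2+\operatorname{div}(A-\theta V).\tag{2.1}$$

If $A=0$ and $\Omega=0$, this reads $\theta'=-|S|^2-\operatorname{Ric}(V,V)$ along the flow lines. The same equation holds along a timelike geodesic for $S=Y'Y^{-1}$, if $Y$ is a Jacobi tensor vanishing at some point, wherever $Y$ is invertible. Suppose that it holds on $(-a,a)$, with $\operatorname{Ric}(V,V)\ge-K$. Then
$$|\theta(0)|\le\frac na+\sqrt{nK},\qquad\int_{-b}^b|S|^2\le C(n,K,a,b)\quad\text{for }b<a.\tag{2.2}$$
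Indeed, $z=-\theta-\sqrt{nK}$ satisfies $z'\ge z^2/n$ while it is positive, so $z(0)\le n/a$. Reversing time gives the other half of the first inequality. The second follows by integrating the equation.

**Lemma 2.1.** *Let $V$ be an observer field on a coordinate ball in which $\ell^{-1}\delta\le g_V\le\ell\delta$. Suppose that $|A|,|\theta|,|\Omega|\le L$ and $\operatorname{Ric}(V,V)\ge-L^2$. Then every ball $B_s$ contained in it, with $s\le1/L$, satisfies*
$$\int_{B_s}\big(|\nabla V|^2+|\operatorname{Ric}(V,V)|\big)\le C(n,\ell)\,L\,s^n.$$

*Proof.* By (2.1), the integrand is at most $\operatorname{div}(A-\theta V)+CL^2$. The flux of $A-\theta V$ through $\partial B_s$ is at most $CLs^n$, and the second term contributes at most $CL^2s^{n+1}$. A ball touching the boundary is exhausted from inside. ∎

### 2.2. Regular charts

We use Morrey's lemma [18, Theorem 7.19] in the following form, obtained by Cauchy–Schwarz:
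$$\int_{B_s}|\partial F|^2\le Ls^n\ \text{ for all }B_s\subset B_r\quad\Longrightarrow\quad\operatorname*{osc}_{B_s}F\le C(Ls)^{1/2}\ \text{ for all }B_s\subset B_r.\tag{2.3}$$

**Definition 2.2.** A *regular chart of radius $r$ at $x$* is a smooth embedding $\varphi:B_r\to M$, with $\varphi(0)=x$, in which

- (R1) $\frac12\delta\le g_T\le2\delta$;
- (R2) $\int_{B_s}\big(|\partial g|^2+|\partial T|^2+|\operatorname{Ric}|\big)\le s^n/r$ for every ball $B_s\subset B_r$.

By (2.3), $g$ and $T$ are bounded in $C^{1/2}(B_{r/2})$ in terms of $n$ and $r$. If (R2) holds with $Cs^n$ on the right, the restriction to a ball of radius $\min(r,1/C)$ is regular.

## 3. Convergence from regular charts

### 3.1. Construction of the limit

The following is the notion of [7, §6.1], adapted to lower regularity.

**Definition 3.1.** The sequence $(M_i,g_i,T_i,p_i)$ *converges* to $(M,g,T,p)$ if:

1. $M$ has an atlas with transition maps locally of class $C^{1,1/2}\cap W^{2,2}$, in which the Lorentzian metric $g$ and the observer field $T$ are locally of class $C^{1/2}\cap W^{1,2}$;
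2. there are an exhaustion $U_i$ of $M$ and embeddings $\phi_i:U_i\to M_i$, of the same class as the transition maps, with $\phi_i^{-1}(p_i)\to p$;
3. $\phi_i^*g_i\to g$ and $\phi_i^*T_i\to T$ locally, in $C^\alpha$ for every $\alpha<1/2$ and weakly in $W^{1,2}$.

**Proposition 3.2.** *Let $k_i$ be Riemannian metrics on $M_i$. Suppose that for each $R$ there is $r>0$ such that, for all large $i$:*

- *the closed $k_i$-ball of radius $R$ about $p_i$ is compact;*
- *$rk_i\le g_{T_i}\le r^{-1}k_i$ on this ball;*
- *each of its points is the center of a regular chart of radius $r$.*

*Then a subsequence converges. The limit $M$ is the pointed Gromov–Hausdorff limit of $(M_i,k_i,p_i)$, and its charts are limits of the given ones. For each $R$ there is a compact subset of $M$ whose image under $\phi_i$ contains the ball above for all large $i$.*

*Proof.* Let $\Phi$ be a transition map between two regular charts. By (R1), $|D\Phi|\le2$, and the same holds for its inverse. The transformation rule
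$$\partial_a\partial_b\Phi^c=\Gamma^e_{ab}\,\partial_e\Phi^c-(\tilde\Gamma^c_{ef}\circ\Phi)\,\partial_a\Phi^e\,\partial_b\Phi^f$$
and (R2) give $\int_{B_s}|\partial^2\Phi|^2\le Cs^n/r$ on small interior balls. By (2.3), the transition maps are locally bounded in $C^{1,1/2}\cap W^{2,2}$.

We now follow the usual construction [25, Ch. 10]. A regular chart of radius $r$ covers the $g_T$-ball of radius $r/2$ about its center, and on $B_{r/10}$ it is $2$-bi-Lipschitz for the $g_T$-distance. Working outwards from $p_i$, we see that the $k_i$-balls of any fixed radius are uniformly totally bounded. So a subsequence of $(M_i,k_i,p_i)$ converges to a proper length space $(M,p)$.

By the Arzelà–Ascoli theorem and a diagonal argument, we can select countably many of the given charts $\varphi_{i,j}$, restricted to small balls, which converge as $i\to\infty$ to bi-Lipschitz maps $\psi_j$ into $M$. Their images are open, since they contain a metric ball about each of their points. We select them so that the images form a locally finite cover, which remains a cover after shrinking. Passing to a subsequence, the transition maps and the components of $g_i$ and $T_i$ converge. This defines the atlas, $g$ and $T$.

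Call a sequence of maps $F_i:U\to M_i$ *asymptotically trivial* if, for each $j$, the maps $\varphi_{i,j}^{-1}\circ F_i\circ\psi_j$ tend locally uniformly to the identity and are locally bounded in $C^{1,1/2}\cap W^{2,2}$. Each sequence $\varphi_{i,j}\circ\psi_j^{-1}$ has this property. Given such a sequence $F_i$ on $U$, replace its expression in the $j$-th chart by
$$(1-\zeta)\,\varphi_{i,j}^{-1}\circ F_i\circ\psi_j+\zeta\,\mathrm{id},$$
with a suitable fixed cutoff $\zeta$. The result is asymptotically trivial on the union of $U$ and the $j$-th chart, both slightly shrunk. Induction on $j$ and a diagonal argument give maps $\phi_i$ on an exhaustion of $M$.

These maps are $C^1$-close to the identity in the charts, and uniformly close to the Gromov–Hausdorff approximations. Hence, for large $i$, they embed any given compact set and have the stated covering property. Finally, $\phi_i^*g_i$ and $\phi_i^*T_i$ converge locally uniformly and are locally bounded in $C^{1/2}\cap W^{1,2}$. This gives condition 3. ∎

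### 3.2. The local estimate

**Definition 3.3.** Let $T$ be an observer field on an open subset of $(M,g)$. A point $p$ of this subset is *$\rho$-controlled* if the closed ball $\bar B(p,\rho)$ is compact, $|A|,|\theta|,|\Omega|\le1/\rho$ on it, and one of the following holds.

- (A) For every observer $u$ at a point of the ball with $\angle(u,T)\le1$, the geodesic $\gamma_u$ of $M$ is defined and maximizing on $[-\rho,\rho]$, and $\operatorname{Ric}(\gamma_u',\gamma_u')\ge-\rho^{-2}$ there.
- (B) $n+1=4$, $|\operatorname{Ric}|\le\rho^{-2}$ on the ball, and $\operatorname{vol}B(x,s)\ge\kappa s^4$ whenever $\operatorname{dist}(p,x)+s\le\rho$.

**Theorem 3.4.** *A $\rho$-controlled point is the center of a regular chart of radius $c\rho$. Here $c=c(n)$ in case (A), and $c=c(\kappa)$ in case (B).*

The two cases are proved in §4 and §5. The statement is invariant under scaling, so we may take $\rho=1$ there.

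*Proof of Theorem 1.1.* For some $\rho'>0$, every point of every $M_i$ is $\rho'$-controlled. If the bounds depend on the distance to $p_i$, so does $\rho'$. Apply Theorem 3.4, and then Proposition 3.2 with $k_i=g_{T_i}$. The limit is proper for the distance of $g_T$, so it is Wick-complete. ∎

## 4. Regular charts from the timelike injectivity radius

*Proof of Theorem 3.4 in case (A).*

**Step 1: distance functions.** Fix an orthonormal frame at $p$ whose first vector is $T$. Choose observers $u_1,\dots,u_J$ at $p$, with $\angle(u_j,T)\le1/2$ and with components depending only on $n$, so that $u_1,\dots,u_{n+1}$ is a basis and the $u_j\otimes u_j$ span the symmetric tensors. This is possible because a quadratic form vanishing on an open cone is zero. Put $q_j=\gamma_{u_j}(-1/2)$.

Let $U_j$ be the set of points $x\in B(p,1)$ for which there are an observer $v$ at $x$ and a number $s$ with
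$$\angle(v,T)<1,\qquad\tfrac14<s<\tfrac34,\qquad\gamma_v(-s)=q_j.$$
The pair $(v,s)$ is unique. Indeed, $s$ is the Lorentzian distance from $q_j$ to $x$. If $v'\ne v$ were another solution, following $\gamma_{v'}$ from $q_j$ to $x$ and then $\gamma_v$ would give a maximizing curve with a corner.

The points $q_j$ and $x$ are not conjugate along $\gamma_v$. By the implicit function theorem, $U_j$ is open, and $V_j(x):=v$ and $f_j(x):=s$ are smooth on it. By the Gauss lemma $V_j=-\nabla f_j$, so $V_j$ has no acceleration or rotation. There is no point conjugate to $q_j$ on $\gamma_v|_{(-1/4,1/4)}$, so (2.2) gives
$$|\operatorname{div}V_j|\le5n,\qquad\operatorname{Ric}(V_j,V_j)\ge-1\qquad\text{on }U_j.\tag{4.1}$$

Let $U=\bigcap U_j$, which contains $p$. Let $X=(x^0,\dots,x^n):U\to\mathbb R^{n+1}$ consist of the linear combinations of $f_1-\frac12,\dots,f_{n+1}-\frac12$ for which $dX_p$ sends the chosen frame to the standard basis. The coefficients depend only on $n$.

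**Step 2: the estimate.** Fix a small $\varepsilon=\varepsilon(n)>0$. Call $r\le1$ *good* if there is a smooth map $\varphi:B_r\to U$ such that $\varphi(0)=p$, $X\circ\varphi=\mathrm{id}$, and in this chart the components of $g$, $T$ and all the $V_j$ differ from their values at $0$ by at most $\varepsilon$.

Such a $\varphi$ is an embedding. It is unique, because $X$ is a local diffeomorphism along its image. We take $\varepsilon$ so small that (R1) holds, $\angle(V_j,T)\le3/4$, and the $V_j\otimes V_j$ span the symmetric tensors with uniform constants.

Let $r$ be good. By (4.1) and the hypotheses, Lemma 2.1 applies to $T$ and to every $V_j$. In the chart, $\operatorname{Hess}x^a=-\Gamma^a_{bc}\,dx^bdx^c$, while $\operatorname{Hess}f_j=-\nabla V_j^\flat$. Therefore $|\Gamma|\le C\sum_j|\nabla V_j|$. We also have
$$|\partial g|\le C|\Gamma|,\qquad|\partial V|\le C(|\nabla V|+|\Gamma|)\ \text{ for }V=T,V_j,\qquad|\operatorname{Ric}|\le C\sum_j|\operatorname{Ric}(V_j,V_j)|.$$
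It follows that
$$\int_{B_s}\Big(|\partial g|^2+|\partial T|^2+\sum_j|\partial V_j|^2+|\operatorname{Ric}|\Big)\le Cs^n\qquad\text{for all }B_s\subset B_r.\tag{4.2}$$
By (2.3), all the components of $g$, $T$ and $V_j$ have oscillation at most $Cr^{1/2}$ on $B_r$.

**Step 3: continuity.** Choose $c_0=c_0(n)$ so small that, for every good $r\le c_0$, this oscillation is at most $\varepsilon/2$, the image of $\varphi$ lies in $\bar B(p,1/2)$, and $1/3\le f_j\circ\varphi\le2/3$. The last two conditions can be achieved because $\varphi$ and $f_j\circ\varphi$ are uniformly Lipschitz.

Small radii are good. By uniqueness of $\varphi$, there is a largest good $r\le c_0$. Suppose that $r<c_0$. As $\bar B(p,1/2)$ is compact, $\varphi$ extends continuously to the closed ball.

We claim that the extension takes values in $U$. If $y_k\in\varphi(B_r)$ tend to $y$, then $(V_j(y_k),f_j(y_k))$ subconverges to a pair $(v,s)$ with $\angle(v,T)\le3/4$ and $1/3\le s\le2/3$. By hypothesis $\gamma_v$ is defined on $[-1,1]$, and by continuity $\gamma_v(-s)=q_j$. Thus $y\in U_j$.

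Now $X$ is injective on the compact set $\varphi(\bar B_r)$. Its differential is invertible there, since the matrix $g(dx^a,dx^b)$ stays close to the Minkowski one. So $X$ maps a neighborhood of this set diffeomorphically onto a neighborhood of $\bar B_r$. Since the oscillations on $\bar B_r$ are at most $\varepsilon/2$, a larger radius is good. This is a contradiction.

Hence $c_0$ is good, and (4.2) gives a regular chart after restriction. ∎

## 5. Regular charts in dimension four

### 5.1. The Wick-rotated metric in harmonic coordinates

Write $h=g_T$, and let $D$ be the difference between the Levi-Civita connections of $h$ and $g$. Since $\nabla h=2\nabla(T^\flat\otimes T^\flat)$, we have $|D|\le C|\nabla T|$. Since the volume elements agree, $D^a_{ac}=0$. In coordinates where $h$ is uniformly Euclidean, it follows that
$$\operatorname{Ric}(h)_{cd}=\operatorname{Ric}(g)_{cd}+\partial_aD^a_{cd}+O\big(|D||\partial h|+|D|^2\big).$$
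If the coordinates are harmonic for $h$, then
$$\partial_a(h^{ab}\partial_bh_{cd})+2\operatorname{Ric}(h)_{cd}=Q_{cd}(h,\partial h),$$
where $Q$ is a universal expression quadratic in $\partial h$. Therefore
$$\partial_a\big(h^{ab}\partial_bh_{cd}+2D^a_{cd}\big)=F_{cd},\qquad F=Q(h,\partial h)+O\big(|D||\partial h|+|D|^2+|\operatorname{Ric}(g)|\big).\tag{5.1}$$

**Lemma 5.1.** *There are $\varepsilon,c>0$, depending only on $n$, with the following property. Suppose that a chart on $B_1$ is harmonic for $h$, that $|h-\delta|\le\varepsilon$ in it, and that $|A|,|\theta|,|\Omega|,|\operatorname{Ric}(g)|\le1$. Then its restriction to $B_c$ is regular.*

*Proof.* By Lemma 2.1, $\int_{B_s}|\nabla T|^2\le Cs^n$ on all balls, and so the same holds for $|D|^2$. Test (5.1) with $\zeta^2(h-\delta)$, where $\zeta$ is a cutoff. For small $\varepsilon$ the quadratic term is absorbed, and $\int_{B_{3/4}}|\partial h|^2\le C$.

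Fix $y\in B_{1/2}$, and put $E(s)=\int_{B_s(y)}|\partial h|^2$ for $s\le1/4$. Let $H$ be the Euclidean harmonic extension of $h|_{\partial B_s(y)}$, and let $w=h-H$. By the maximum principle, $|w|\le C\varepsilon$. Testing (5.1) with $w$ gives
$$\int|\partial w|^2=\int\partial h\cdot\partial w=\int(\delta^{ab}-h^{ab})\partial_bh\cdot\partial_aw-2\int D^a\cdot\partial_aw-\int F\cdot w,$$
with all integrals over $B_s(y)$. Hence $\int|\partial w|^2\le C\varepsilon E(s)+Cs^n$.

The function $|\partial H|^2$ is subharmonic and $H$ minimizes energy, so $\int_{B_{s/8}(y)}|\partial H|^2\le8^{-n-1}E(s)$. For small $\varepsilon$ we obtain
$$E(s/8)\le(2\cdot8^{-n-1}+C\varepsilon)E(s)+Cs^n\le\tfrac12\,8^{-n}E(s)+Cs^n.$$
Iteration gives $E(s)\le Cs^n$. Finally, $|\partial g|+|\partial T|\le C(|\partial h|+|\nabla T|)$, so (R2) holds after restriction. ∎

### 5.2. The blow-up argument

*Proof of Theorem 3.4 in case (B).* Fix $\varepsilon$ as in Lemma 5.1. Let $\varrho(x)$ be the supremum of the radii $r\le1$ of the $h$-harmonic charts centered at $x$ in which $|h-\delta|\le\varepsilon$. This function is positive and locally bounded away from zero. By Lemma 5.1 and scaling, it is enough to prove that $\varrho(p)\ge c(\kappa)$.

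**Step 1: rescaling.** Suppose that $\varrho(p_i)\to0$ for a sequence of $1$-controlled points. On $B(p_i,1)$ put $b=1-\operatorname{dist}(p_i,\cdot)$, and choose $x_i$ at which $b/\varrho$ is at least half its supremum. Then $b(x_i)/\varrho(x_i)\to\infty$, and $\varrho\ge\varrho(x_i)/4$ on $B(x_i,b(x_i)/2)$.

Multiply the metrics by $\varrho(x_i)^{-2}$, and keep the notation. There are $R_i\to\infty$ such that the balls $\bar B(x_i,R_i)$ are compact, and:

- the acceleration, expansion and rotation of $T_i$, and $|\operatorname{Ric}(g_i)|$, tend to zero uniformly on them;
- each of their points is the center of a harmonic chart of radius $1/5$ with $|h_i-\delta|\le\varepsilon$;
- there is no such chart of radius $2$ at $x_i$;
- $\operatorname{vol}B(x_i,s)\ge\kappa s^4$ for $s\le R_i$.

By Lemma 5.1 and Proposition 3.2, a subsequence converges to a limit with complete Wick-rotated metric $(M,h)$. By Lemma 2.1, $\nabla T_i\to0$ and $D_i\to0$ in $L^2$ in each chart.

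**Step 2: the limit is Euclidean.** In a chart, test the equation (5.1) for $h_i$ with $\zeta(h_i-h)$. The $F_i$ are bounded in $L^1$ and $h_i\to h$ uniformly, so
$$\int\zeta\,h_i^{ab}\,\partial_bh_i\cdot\partial_a(h_i-h)\to0.$$
As $\partial h_i\rightharpoonup\partial h$, it follows that $h_i\to h$ strongly in $W^{1,2}_{\rm loc}$. Thus $h$ is a weak solution of $\partial_a(h^{ab}\partial_bh)=Q(h,\partial h)$.

Hölder continuous $W^{1,2}$ solutions of such an elliptic system with quadratic growth are smooth [17, Ch. VI]. The limit coordinates are harmonic, so the transition maps are smooth and $\operatorname{Ric}(h)=0$. Moreover, the limit field $T$ is $h$-parallel.

Hence $(M,h)$ is locally the product of a line and a Ricci-flat $3$-manifold, and is therefore flat. It is complete, and its balls about the basepoint have volume at least $\kappa s^4$ for all $s$. So it is Euclidean $\mathbb R^4$.

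**Step 3: contradiction.** Let $y$ be Euclidean coordinates centered at the basepoint. Then $\phi_i^*h_i\to\delta$ in $C^\alpha(\bar B_4)$. Let $y_i$ be the $\phi_i^*h_i$-harmonic map on $B_4$ with boundary values $y$. The Schauder estimate in divergence form [18, Theorem 8.33] gives $y_i\to y$ in $C^{1,\alpha}(\bar B_4)$.

The components of $y_i\circ\phi_i^{-1}$ are weakly harmonic for the smooth metric $h_i$, so they are smooth. After a small translation they define a harmonic chart of radius $2$ at $x_i$, in which $h_i\to\delta$ uniformly. This contradicts Step 1. ∎

### 5.3. Removing the observer field

**Corollary 5.2.** *Suppose that $\operatorname{Ric}(v,v)\ge-\rho^{-2}$ for all observers $v$, and let $u$ be an observer with $\operatorname{inj}(u)>\rho$. On the cone*
$$\mathcal C=\{\gamma_v(s):\angle(u,v)<1,\ 0<s<\rho\},$$
*let $T$ be the radial field $\gamma_v'(s)$. Assume that either*

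*(a) $\operatorname{inj}(T)>\rho$ on $\mathcal C$; or*

*(b) $n+1=4$ and $\operatorname{Ric}=\Lambda g$ with $|\Lambda|\le\rho^{-2}$.*

*Then $\gamma_u(\rho/2)$ is the center of a regular chart of radius $c(n)\rho$.*

*Proof.* Take $\rho=1$. As in Step 1 of §4, the map $(s,v)\mapsto\gamma_v(s)$ is a diffeomorphism onto $\mathcal C$, and $T$ is geodesic and irrotational. By (2.2), its expansion is bounded for $1/4\le s\le3/4$.

In these coordinates $g_T=ds^2+|Z(s)\,dv|^2$. Here $Z$ is the Jacobi tensor along $\gamma_v$, written in a parallel frame, with $Z(0)=0$ and $Z'(0)=I$. Let $Y$ be the Jacobi tensor with $Y(-1)=0$ and $Y(0)=I$. By (2.2), $Y'Y^{-1}$ is bounded in $L^2(0,3/4)$, so $Y$ and $Y^{-1}$ are bounded on $[0,3/4]$. The formula
$$Z(s)=Y(s)\int_0^s(Y^tY)^{-1}$$
then bounds $Z$ and $Z^{-1}$ on $[1/4,3/4]$.

Thus the region $\{1/4\le s\le3/4,\ \angle(u,v)\le1/2\}$ is uniformly bi-Lipschitz to a fixed compact domain of $\mathbb R\times\mathbb H^n$. In particular, a ball of definite radius about $\gamma_u(1/2)$ is compact and noncollapsed at all scales. So this point is $c$-controlled, by (A) in case (a) and by (B) in case (b). Apply Theorem 3.4. ∎

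## 6. Convergence of globally hyperbolic spacetimes

A temporal function $\tau$ has lapse $N=(-g(\nabla\tau,\nabla\tau))^{-1/2}$ and observer field $T=-N\nabla\tau$. The rotation of $T$ vanishes, its acceleration is the spatial gradient of $\log N$, and its expansion is the mean curvature of the slices. So the conditions on $T$ in Definition 3.3 involve only the lapse and the mean curvature.

**Theorem 6.1.** *Let $\tau_i:M_i\to(-1,1)$ be surjective Cauchy temporal functions with compact slices, and let $p_i\in\Sigma_i=\tau_i^{-1}(0)$. Assume that:*

*(i) $|\log N_i|$, $|d\log N_i|$ and $\operatorname{diam}\Sigma_i$ are uniformly bounded;*

*(ii) for each $a<1$, all points with $|\tau_i|\le a$ are $\rho$-controlled, with $\rho$ and $\kappa$ depending only on $a$.*

*Then a subsequence converges to some $(M,g,T,p)$. Along it, $\tau_i\circ\phi_i$ converges locally in $C^{1,\alpha}$, for every $\alpha<1/2$, to a Cauchy temporal function $\tau:M\to(-1,1)$. Moreover, $\Sigma_i$ is diffeomorphic to $\tau^{-1}(0)$ for large $i$.*

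*Proof.* Put $k_i=(1-\tau_i^2)^{-2}g_{T_i}$. By (i), the functions $\operatorname{artanh}\tau_i$ are uniformly Lipschitz for $k_i$. So each $k_i$-ball of fixed radius about $p_i$ lies in a compact slab $\{|\tau_i|\le a\}$, with $a<1$ independent of $i$. Conversely, each such slab lies in a $k_i$-ball of fixed radius, as one sees by following the flow of $T_i$ to $\Sigma_i$. Theorem 3.4 and Proposition 3.2 now give a limit.

We have $d\tau_i=-N_i^{-1}T_i^\flat$, and the $N_i\circ\phi_i$ are locally uniformly Lipschitz. Hence, along a subsequence, $\tau_i\circ\phi_i\to\tau$ locally in $C^{1,\alpha}$, with $d\tau=-N^{-1}T^\flat$. By the comparison of balls and slabs, $\tau$ is a proper map onto $(-1,1)$.

Every future causal vector $w$ satisfies $d\tau(w)\ge|w|/(\sqrt2N)$. Suppose that $\tau$ stays below some $a<1$ along a future-directed causal curve. Then the curve remains in a compact set and has finite $g_T$-length, so it has a future endpoint. The same argument applies to the past. Thus $\tau$ is Cauchy.

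For large $i$, the slice $\Sigma_i$ lies in the image under $\phi_i$ of a fixed compact set, where it corresponds to the zero set of $\tau_i\circ\phi_i$. This function is $C^1$-close to $\tau$, which has no critical points. So the two zero sets are $C^1$-diffeomorphic. ∎

*Proof of Theorem 1.2.* Here $N=1$, and the flow lines of $T$ are geodesics parametrized by $\tau\in(-1,1)$. By (2.2), on each slab $\{|\tau|\le a\}$ the expansion and the integrals $\int|S|^2d\tau$ along flow lines are uniformly bounded. In case (A′), condition (ii) of Theorem 6.1 follows at once.

In case (B′), write $g=-d\tau^2+G_\tau$ using the flow of $T$. Since $\partial_\tau G=2G(S\cdot,\cdot)$, the metrics $G_\tau$ are uniformly equivalent to $G_0$ for $|\tau|\le a$. So $g_T$ is uniformly equivalent to $d\tau^2+G_0$ on this slab. The volume bound on $\Sigma$ then gives the one in Definition 3.3, and (ii) follows again.

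Theorem 6.1 gives the convergence. It also excludes an infinite sequence of pairwise non-diffeomorphic $\Sigma_i$, because $C^1$-diffeomorphic smooth manifolds are diffeomorphic. ∎

## 7. The Ricci curvature of the limit

*Proof of Theorem 1.3.* We work in a chart of the limit and in the regular charts converging to it. There the $g_i$ are smooth, satisfy (R2), and converge uniformly to $g$. Using $\phi_i$ instead does not change the limit of the Ricci measures, since $\phi_i$ tends to the identity in $C^1$ in these charts.

Write $\operatorname{Ric}=\mathcal L(\Gamma)+\mathcal Q(\Gamma)$, where
$$\mathcal L(\Gamma)_{bc}=\partial_a\Gamma^a_{bc}-\partial_c\Gamma^a_{ab},\qquad\mathcal Q(\Gamma)_{bc}=\Gamma^a_{ae}\Gamma^e_{bc}-\Gamma^a_{ce}\Gamma^e_{ab}.$$
For the limit, this is the definition of $\operatorname{Ric}(g)$. Put $\Delta_i=\Gamma_i-\Gamma$, which tends weakly to zero in $L^2$. Along a subsequence, $\operatorname{Ric}(g_i)$ and $\mathcal Q(\Delta_i)$ converge as measures, and
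$$\operatorname{Ric}(g)=\lim\operatorname{Ric}(g_i)-\lim\mathcal Q(\Delta_i).\tag{7.1}$$

**Step 1: compactness of the linear part.** Consider functions $F$ with a common compact support and $\int_{B_s}|F|\le Cs^n$ on all balls. Summing over dyadic annuli gives
$$\|F\|_{H^{-3/4}}^2\le C\iint|F(x)|\,|F(y)|\,|x-y|^{\frac12-n}\,dx\,dy\le C'.$$
So such functions form a precompact subset of $H^{-1}$. By (R2), this applies locally to $\mathcal L(\Gamma_i)=\operatorname{Ric}(g_i)-\mathcal Q(\Gamma_i)$. Hence $\mathcal L(\Delta_i)\to0$ strongly in $H^{-1}_{\rm loc}$.

**Step 2: the defect measure.** We use the following result of Tartar [26] and Gérard [15]. A weakly null sequence $P_i$ in $L^2$ has, along a subsequence, a nonnegative Hermitian matrix-valued measure $\mu(x,\xi)$, with $\xi\in S^n$, such that $P_i\otimes P_i\rightharpoonup\int\mu(\cdot,d\xi)$. If $\partial_a(B^aP_i)\to0$ in $H^{-1}_{\rm loc}$ for continuous matrices $B^a$, then $\xi_aB^a(x)\mu=0$.

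Take $P_i=\partial(g_i-g)$. Up to an error tending to zero in $L^2$, $\Delta_i$ is linear in $P_i$ with continuous coefficients. Since $P_i$ is a gradient, the range of the density of $\mu$ consists of tensors $\xi\otimes m$, with $m$ symmetric. Raising indices with $g(x)$, the corresponding value of $\Delta$ is
$$\Delta^a_{bc}=\tfrac12\big(\xi_bm^a_c+\xi_cm^a_b-\xi^am_{bc}\big).$$
By Step 1, $m$ also satisfies
$$g(\xi,\xi)\,m=\xi\otimes w+w\otimes\xi,\qquad w:=m\xi-\tfrac12(\operatorname{tr}m)\,\xi.\tag{7.2}$$
These conditions and the form $\mathcal Q$ are real. So $\lim\mathcal Q(\Delta_i)$ is an integral, with nonnegative weights, of values $\mathcal Q(\Delta)$ at real solutions $m$ of (7.2).

**Step 3: evaluation.** If $\xi$ is not null, then $m=\xi\otimes z+z\otimes\xi$ for some covector $z$. Thus $\Delta^a_{bc}=z^a\xi_b\xi_c$ and $\mathcal Q(\Delta)=0$.

If $\xi$ is null, then $w=0$, that is, $m\xi=\frac t2\xi$ with $t=\operatorname{tr}m$. Substitution gives
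$$\Delta^a_{ae}\Delta^e_{bc}=\tfrac14t^2\,\xi_b\xi_c,\qquad\Delta^a_{ce}\Delta^e_{ab}=\tfrac14\big(\operatorname{tr}m^2+\tfrac12t^2\big)\xi_b\xi_c.$$
The self-adjoint endomorphism $m$ preserves the flag $\mathbb R\xi\subset\xi^\perp$. It acts as $t/2$ on $\mathbb R\xi$ and on the quotient by $\xi^\perp$. It induces a symmetric endomorphism $\hat m$ of the Euclidean space $\xi^\perp/\mathbb R\xi$. Therefore $\operatorname{tr}m^2=\frac12t^2+|\hat m|^2$, and
$$\mathcal Q(\Delta)=-\tfrac14|\hat m|^2\,\xi\otimes\xi.$$
Together with (7.1), this proves the theorem. ∎

## Appendix A. Optimality of the exponents

Fix a smooth function $\chi\ge0$, not identically zero, supported in $(1,3)$ and with $\int\chi'^2\le1/4$. For small $\lambda>0$ put $\psi(u)=\lambda^{1/2}\chi(u/\lambda)$. Let $W$ solve $W''+\psi'^2W=0$, with $W=1$ for $u\le0$. Then $|W'|\le1/4$ and $3/4\le W\le1$ on $[0,1]$. Modify $W$ for $u\ge1/2$ with a fixed cutoff, so that $W=1$ for $u\ge1$. On $\mathbb R^4$ define
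$$g_\lambda=-2\,du\,dv+a^2dx^2+b^2dy^2,\qquad a=We^{\psi},\quad b=We^{-\psi},\qquad T=\frac{\partial_u+\partial_v}{\sqrt2}.$$

The tensor $\operatorname{Ric}=-2(W''/W+\psi'^2)\,du^2$ is uniformly bounded and vanishes for $u\le1/2$. The field $T$ is geodesic and irrotational, with bounded expansion $\sqrt2\,W'/W$, and $g_T$ is uniformly Euclidean.

Along a timelike geodesic, $u$ is an affine parameter, and the other coordinates are found by integration. Two applications of Cauchy–Schwarz show that these geodesics are maximizing, and that the Lorentzian distance $d$ between chronologically related points is given by
$$d^2=\Delta u\left(2\Delta v-\frac{(\Delta x)^2}{\int a^{-2}du}-\frac{(\Delta y)^2}{\int b^{-2}du}\right).\tag{A.1}$$
So both (A) and (B) of Theorem 1.1 hold uniformly in $\lambda$.

**Proposition A.1.** *On a fixed neighborhood of the origin, take any coordinates of class $C^1\cap W^{2,2}$, possibly depending on $\lambda$, in which $g_T$ is uniformly Euclidean. There is $c>0$ such that, for small $\lambda$:*

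*(i) the components of $g_\lambda$ have oscillation at least $c\lambda^{1/2}$ on the ball of radius $\lambda/c$ about the origin;*

*(ii) the Christoffel symbols satisfy $\int|\Gamma|^2\ge c$ over a set of volume at most $\lambda/c$.*

Part (i) excludes $C^\alpha$ bounds for $\alpha>1/2$. Part (ii) excludes $W^{1,p}$ bounds for $p>2$, and strong convergence in $W^{1,2}$.

*Proof.* (i) In the coordinates $(u,v,x)$, with $y=0$, consider the points
$$P_3=-P_1=\lambda(3,3,0),\qquad P_4=-P_2=\lambda(1,1,\tfrac12).$$
Any two of them are joined by a uniformly timelike geodesic. The origin is the midpoint of the geodesics $P_1P_3$ and $P_2P_4$. Put
$$\mathcal E=d_{12}^2+d_{23}^2+d_{43}^2+d_{14}^2-d_{13}^2-d_{24}^2,\qquad d_{jk}=d(P_j,P_k).$$
In Minkowski spacetime $\mathcal E=0$. By (A.1), the wave changes only $d_{23}$ and $d_{43}$. Since
$$\int_\lambda^{3\lambda}a^{-2}du=\lambda\Big(2-2\lambda^{1/2}\int\chi+O(\lambda)\Big),$$
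it decreases both, and $|\mathcal E|\ge c\lambda^{5/2}$.

Now center the new coordinates at the origin. Let $\epsilon$ be the oscillation of $g_\lambda$ on a ball of radius $C\lambda$, with $C$ large, and let $\eta$ be its value at the origin. We may assume that $\epsilon$ is small. The displacement between any two of the five points is an integral of uniformly timelike vectors, so it is uniformly timelike for $\eta$. Comparing the geodesic with the coordinate segment, in both metrics, gives
$$d(P,Q)^2=-\eta(Q-P,Q-P)+O(\epsilon\lambda^2).$$

Apply this to a diagonal $PQ$ and its two halves. We find that $\eta(P+Q,P+Q)$ and $\eta(P+Q,Q-P)$ are $O(\epsilon\lambda^2)$. As $Q-P$ is uniformly timelike, $P+Q=O(\epsilon^{1/2}\lambda)$. Euler's quadrilateral identity now gives
$$\mathcal E=-\eta(z,z)+O(\epsilon\lambda^2)=O(\epsilon\lambda^2),\qquad z=P_1+P_3-P_2-P_4.$$
Hence $\epsilon\ge c\lambda^{1/2}$.

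(ii) Near the origin, the curvature component $R^x{}_{uxu}=-a''/a$ equals $-\lambda^{-3/2}\chi''(u/\lambda)+O(\lambda^{-1/2})$. Let $\Xi$ be the tensor whose only component, dual to this one, is $\chi''(u/\lambda)\zeta(v,x,y)$. Here $\zeta\ge0$ is a fixed bump function with small support. Then $|\Xi|\le C$, $|\nabla\Xi|\le C/\lambda$, the support of $\Xi$ has volume $O(\lambda)$, and
$$\Big|\int\langle R,\Xi\rangle\Big|\ge c\lambda^{-1/2}.$$
In the new coordinates, express $R$ through $\Gamma$ and integrate by parts, approximating the coordinates by smooth ones if necessary. With $\|\Gamma\|$ denoting the $L^2$ norm over the support of $\Xi$, we get
$$c\lambda^{-1/2}\le C\int\big(|\Gamma||\nabla\Xi|+|\Gamma|^2|\Xi|\big)\le C\lambda^{-1/2}\|\Gamma\|+C\|\Gamma\|^2.$$
So $\|\Gamma\|$ is bounded away from zero. ∎
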